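\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\cont}{\mathcal H^{\C}_\infty}
\newcommand{\dc}{\,{\rm d}\C}

\title{A Characterization of the Capacitary John-Nirenberg Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for an arbitrary outer capacity to support a John-Nirenberg inequality. The packing and doubling assumptions of Basak, Chen, Roychowdhury, and Spector imply this condition. We show that dyadic doubling is always necessary, and that packing, though not necessary in general, is necessary for every weighted $p$-capacity on the dyadic tree. We also answer their question on Riesz capacities in the negative. In fact, for every radially decreasing kernel and every $1<p<\infty$, the associated $L^p$-capacity supports the inequality only if points have positive capacity. In all other cases the decay $1/t$ given by Chebyshev's inequality is optimal, even for continuous functions.
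\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Results}

Let $\C$ be an outer measure on $\rn$, that is, a monotone and countably subadditive set function with $\C(\emptyset)=0$. An outer capacity is an outer measure which is also outer regular. Fix a half-open cube $Q_0$ with $\C(Q_0)<\infty$, and let $\D$ be the family of its dyadic subcubes. Complements are taken in $Q_0$. The density of a set $E$ in $R\in\D$ is
\[
d_R(E):=\frac{\C(E\cap R)}{\C(R)},
\]
with $d_R(E):=0$ if $\C(R)=0$. For $f:Q_0\to\mathbb R$ put
\begin{equation}\label{bmo}
\|f\|_{BMO^\C}:=\sup_{R\in\D,\ \C(R)>0}\ \inf_{c\in\mathbb R}\frac1{\C(R)}\int_R|f-c|\dc,
\end{equation}
where the integral is that of Choquet, and let $c_R$ be a constant attaining the infimum. We say that $\C$ \emph{supports a John-Nirenberg inequality} if there are $a,A>0$ such that
\begin{equation}\tag{JN}\label{JN}
d_R(\{|f-c_R|>t\})\le Ae^{-at}\quad\text{whenever }\|f\|_{BMO^\C}\le1,\ R\in\D,\ t>0.
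\end{equation}

For Lebesgue measure this is the theorem of John and Nirenberg \cite{JohnNirenberg}, and for the Hausdorff contents $\mathcal H^\beta_\infty$ it is due to Chen and Spector \cite{ChenSpector}. Basak, Chen, Roychowdhury, and Spector \cite{BCRS} proved \eqref{JN} for outer capacities which are doubling on balls and satisfy a packing assumption. They also showed that packing amounts to comparability of $\C$ with its induced content
\[
\cont(E):=\inf\Big\{\sum_i\C(R_i):E\subset\bigcup_iR_i,\ R_i\in\D\Big\}.
\]
Since $\C\le\cont$ always, we use the assumption in the form
\begin{equation}\tag{P}\label{P}
\cont(E)\le K\,\C(E)\quad\text{for some }K\ge1\text{ and all }E\subset Q_0
\end{equation}
(in \cite{BCRS}, $K=4$). Riesz capacities do not satisfy \eqref{P}, and \cite[Section 1.2]{BCRS} leaves open whether they satisfy \eqref{JN}. The later work that we know of, such as \cite{BCR,HZZ}, concerns Hausdorff contents and their weighted versions.

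Our first result replaces both hypotheses of \cite{BCRS} by a condition on sets which is necessary as well as sufficient. A sequence $Q_0\supset E_0\supset E_1\supset\dots\supset E_N$, $N\ge1$, is a \emph{$\lambda$-chain of length $N$} if no cube sees much of both $E_{i+1}$ and the complement of $E_i$:
\[
\min\{d_R(E_{i+1}),\,d_R(E_i^c)\}\le\lambda\quad\text{for all }R\in\D\text{ and }0\le i<N.
\]

\begin{thm}\label{A}
For any outer measure $\C$, the following are equivalent.
\begin{itemize}
\item[(i)] $\C$ satisfies \eqref{JN}.
\item[(ii)] There are $\lambda,\tau\in(0,1)$ such that, for every $\lambda$-chain $E_0\supset\dots\supset E_N$ and every $R\in\D$,
\[
d_R(E_0)\le\tfrac12\quad\Longrightarrow\quad d_R(E_N)\le\tau^N.
\]
\item[(iii)] There are $\lambda\in(0,1)$ and $a',A'>0$ with the following property. If a function $f$ and real numbers $b_R$ satisfy $d_R(\{|f-b_R|>1\})\le\lambda$ for all $R\in\D$, then $d_R(\{|f-b_R|>t\})\le A'e^{-a't}$ for all $R\in\D$ and $t>0$.
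\end{itemize}
\end{thm}

For Lebesgue measure, (iii) is the theorem of John \cite{John} and Str\"omberg \cite{Stromberg}. In that setting, cubes which see two given sets are central to the approach of Cwikel, Sagher, and Shvartsman \cite{CSS}, and nested sets are used by Lerner, Lorist, and Ombrosi \cite{LLO} to characterize embeddings of the classical $BMO$.

Under a weak bound for the capacitary maximal function, the criterion can be stated for one set at a time. Define the \emph{halo} of $E\subset Q_0$ by
\[
H_\lambda E:=E\cup\bigcup\{R\in\D:d_R(E)>\lambda\},
\]
and write $H^N_\lambda$ for the $N$-th iterate. We consider the growth condition
\begin{equation}\tag{G}\label{G}
d_R(E)>\tau^N\quad\Longrightarrow\quad R\subset H^N_\lambda E,
\end{equation}
required for some $\lambda,\tau\in(0,1)$ and all $E\subset Q_0$, $R\in\D$, $N\ge1$. It is a capacitary form of the ink spot lemma of Krylov and Safonov \cite{KS}.

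\begin{thm}\label{B}
For any outer measure, \eqref{JN} implies \eqref{G}. The converse holds if there is $W\ge1$ such that
\begin{equation}\tag{W}\label{W}
\C(H_{1/2}E)\le W\,\C(E)\quad\text{for all }E\subset Q_0.
\end{equation}
\end{thm}

Condition \eqref{W} is a special case of the weak type estimate for the dyadic capacitary maximal function. Such estimates are known under the packing assumption \cite{BCRS} and for Riesz capacities \cite{COS}. In Section \ref{sec:sharp} we show that \eqref{W} cannot be removed from Theorem \ref{B}, and that subexponential decay does not improve itself to \eqref{JN}.

We next return to the hypotheses of \cite{BCRS}. Writing $\widehat R$ for the parent of $R$, we call $\C$ \emph{dyadically doubling} if for some $D\geq1$
\begin{equation}\tag{D}\label{D}
\C(\widehat R)\le D\,\C(R)\quad\text{for all }R\in\D\setminus\{Q_0\}\text{ with }\C(R)>0.
\end{equation}

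\begin{thm}\label{C}
For any outer measure, \eqref{JN} implies \eqref{D}. Conversely, \eqref{P} and \eqref{D} imply \eqref{JN} in the form
\[
d_R(\{|f-c_R|>t\})\le6\cdot2^{-t/(8KD)}.
\]
\end{thm}

Doubling on balls implies \eqref{D}, and the constants above do not depend on $Q_0$. Thus Theorem \ref{C} contains the John-Nirenberg inequality of \cite{BCRS}. Its proof needs neither outer regularity nor a differentiation theorem.

The assumption \eqref{P} is not necessary in general (Example \ref{powers}), but it is necessary for the dyadic capacities of nonlinear potential theory. Given $1\le p<\infty$ and arbitrary weights $w_R\in(0,\infty)$, $R\in\D$, let
\[
\C_{w,p}(E):=\inf\Big\{\sum_{R\in\D}w_Rg_R^p:\ g_R\ge0,\ \sum_{R\in\D}g_R\chi_R\ge1\text{ on }E\Big\},\qquad E\subset Q_0.
\]
These outer measures are the $p$-capacities of the weighted dyadic tree. They arise as models for Bessel capacities through Wolff's inequality, see \cite{HW,ARSW}.

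\begin{thm}\label{Dthm}
The capacity $\C_{w,p}$ satisfies \eqref{JN} if and only if it satisfies \eqref{P} and \eqref{D}.
\end{thm}

Our last theorem settles the question of \cite{BCRS}. Let $1<p<\infty$ and $p'=p/(p-1)$. Let $k(x)=\kappa(|x|)$, where $\kappa:(0,\infty)\to[0,\infty)$ is nonincreasing and not identically zero. Assume that $k\in L^1(B(0,1))$ and $k\in L^{p'}(\rn\setminus B(0,1))$, and put
\[
\operatorname{cap}_{k,p}(E):=\inf\{\|\psi\|_p^p:\ \psi\ge0,\ k*\psi\ge1\text{ on }E\}.
\]
We write $\|f\|_*$ for the larger quantity obtained by taking the supremum in \eqref{bmo} over all axis-parallel cubes of $\rn$.

\begin{thm}\label{E}
Let $\C=\operatorname{cap}_{k,p}$ and let $Q_0$ be any cube. Then \eqref{JN} holds if and only if $k\in L^{p'}(\rn)$. If $k\notin L^{p'}(\rn)$, then the following hold.
\begin{itemize}
\item[(i)] There is $c_0>0$ such that for every sufficiently large $t$ some $f\in C_c(\rn)$ satisfies $\|f\|_*\le1$ and
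\[
\C(\{x\in Q_0:|f(x)-b|>t\})\ge\frac{c_0}{t}\,\C(Q_0)\quad\text{for all }b\in\mathbb R.
\]
\item[(ii)] If $\Phi:[0,\infty)\to[0,\infty)$ is nondecreasing and $\Phi(t)/t\to\infty$ as $t\to\infty$, then some $\C$-quasicontinuous $f$ satisfies $\|f\|_*\le1$ and $\int_{Q_0}\Phi(|f-b|)\dc=\infty$ for all $b\in\mathbb R$.
\end{itemize}
\end{thm}

Part (i) is optimal, since Chebyshev's inequality gives the upper bound $\C(Q_0)/t$.

\begin{remark}
As in the definition given in \cite{BCRS}, no regularity of $f$ is imposed in \eqref{bmo}, and the necessity statements in Theorems \ref{A}--\ref{Dthm} use discontinuous test functions. The sufficiency statements and Theorem \ref{E} remain valid if one admits only quasicontinuous functions. The proof of Theorem \ref{A} uses no property of $\D$, so that theorem also holds for the family of all subcubes, or of all balls, in $Q_0$.
\end{remark}

The paper is organized as follows. Section \ref{sec:ex} contains examples, and Section \ref{sec:prelim} some facts on Choquet integrals and induced contents. We prove Theorems \ref{A} and \ref{B} in Section \ref{sec:chains}, Theorems \ref{C} and \ref{Dthm} in Section \ref{sec:packing}, and Theorem \ref{E} in Section \ref{sec:kernels}. Section \ref{sec:sharp} concerns the sharpness of the criteria.

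\subsection{Examples}\label{sec:ex}

\begin{example}\label{powers}
Suppose the densities of two outer measures satisfy $d_R\le C(d'_R)^\gamma$ and $d'_R\le C(d_R)^\gamma$ for some $C,\gamma>0$ and all $R\in\D$. Then Theorem \ref{A}(iii) holds for both or for neither. In particular, \eqref{JN} passes from $\C$ to $\C^\gamma$ for $0<\gamma<1$. Hence it holds for all such powers of a dyadically doubling content or of a doubling Radon measure. The capacity $|E|^\gamma$ does not satisfy \eqref{P}, since its induced content has dimension $\gamma n$.
\end{example}

\begin{example}
Let $0<\alpha<n$ and $1<p<n/\alpha$. The Riesz kernel $I_\alpha$ is admissible in Theorem \ref{E} and is not in $L^{p'}(\rn)$. Thus the Riesz capacity $\operatorname{cap}_{\alpha,p}$ never supports a John-Nirenberg inequality. The same is true of the Sobolev capacity $\operatorname{Cap}_{1,p}$ for $1<p<n$, which is comparable to $\operatorname{cap}_{1,p}$.
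\end{example}

\begin{example}
The Bessel kernel of order $\alpha>0$ lies in $L^{p'}(\rn)$ exactly when $\alpha p>n$. Hence, for $1<p<\infty$, the Bessel capacity satisfies \eqref{JN} if and only if $\alpha p>n$. In particular, \eqref{JN} fails in the logarithmic case $\alpha p=n$.
\end{example}

\section{Preliminaries}\label{sec:prelim}

The Choquet integral of $g\ge0$ is $\int_Rg\dc:=\int_0^\infty\C(R\cap\{g>t\})\,{\rm d}t$. It is monotone and positively homogeneous, and satisfies Chebyshev's inequality. Moreover,
\[
\int_R(g+c)\dc=\int_Rg\dc+c\,\C(R)\ \ (c\ge0),\qquad\int_R(g+h)\dc\le2\int_Rg\dc+2\int_Rh\dc.
\]
Consequently the function of $c$ in \eqref{bmo}, when finite, is continuous and coercive, so that $c_R$ exists. We often use that
\[
d_R(E)+d_R(E^c)\ge1\quad\text{if }\C(R)>0.
\]

A cube has \emph{generation} $m$ if its side is $2^{-m}$ times that of $Q_0$. Let $\mathcal E_m$ be the family of unions of cubes of generation $m$. For $U\in\mathcal E_m$, a cube $R$ of generation at most $m$ is \emph{saturated} if $\cont(U\cap R)=\C(R)$. Since $\cont(R)=\C(R)$ by countable subadditivity, every such cube contained in $U$ is saturated. The following facts are standard for dyadic contents.

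\begin{lemma}\label{saturated}
\begin{itemize}
\item[(i)] If $U\in\mathcal E_m$, the maximal saturated cubes $R_i$ cover $U$, and $\sum_i\C(R_i)=\cont(U)$.
\item[(ii)] If $U_m\in\mathcal E_m$ is increasing in $m$, then $\cont(\bigcup_mU_m)=\sup_m\cont(U_m)$.
\end{itemize}
\end{lemma}

\begin{proof}
A cover of $U\cap R$ either uses a cube containing $R$ or splits among the children $R'$ of $R$. Hence
\[
\cont(U\cap R)=\min\Big\{\C(R),\sum_{R'}\cont(U\cap R')\Big\}.
\]
Apply this identity from $Q_0$ downwards, stopping at saturated cubes. Unsaturated cubes of generation $m$ do not meet $U$, and (i) follows.

A cube saturated for $U_m$ is saturated for $U_{m+1}$. Among the cubes saturated for some $U_m$, the maximal ones cover $\bigcup_mU_m$. Any finitely many of them are maximal saturated cubes of a single $U_m$. Thus (i) gives (ii).
\end{proof}

\section{Chains and Halos for Outer Measures}\label{sec:chains}

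Decreasing $\lambda$ preserves (ii) in Theorem \ref{A}, so we may always take $\lambda<1/2$ there.

\begin{proof}[Proof of Theorem \ref{A}]
(ii)$\Rightarrow$(iii). Let $f$ and $b_R$ be as in (iii). Let $s\in\mathbb R$ and $P\in\D$. If $b_P\le s+1$, then $\{f>s+2\}\subset\{|f-b_P|>1\}$. If $b_P>s+1$, then $\{f\le s\}\subset\{|f-b_P|>1\}$. So, for fixed $R$, the sets $E_i=\{f>b_R+1+2i\}$ form a $\lambda$-chain, and $d_R(E_0)\le\lambda<1/2$. Applying (ii) to these sets, and to the corresponding ones for $-f$, we get $d_R(\{|f-b_R|>1+2N\})\le2\tau^N$. Therefore
\begin{equation}\label{stromberg}
d_R(\{|f-b_R|>t\})\le2\tau^{(t-3)/2}\quad\text{for all }t>0.
\end{equation}

(iii)$\Rightarrow$(i). If $\|f\|_{BMO^\C}\le1$, then by Chebyshev's inequality (iii) applies to $\lambda f$ with $b_R=\lambda c_R$.

(i)$\Rightarrow$(ii). By dominated convergence we can choose $\lambda\in(0,1/2)$ with
\begin{equation}\label{choice}
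\sum_{i\ge1}\min\{\lambda,Ae^{-ai/8}\}\le1.
\end{equation}
Let $\omega(N)$ be the supremum of $\min\{d_R(E_N),d_R(E_0^c)\}$ over all $R\in\D$ and all $\lambda$-chains of length $N$. Then $\omega(N)\le\lambda$. Put $\sigma_N=\sum_{i=1}^N\omega(i)$.

Given a $\lambda$-chain of length $N$, let $f=\sum_{i=0}^N\chi_{E_i}$. Set $E_i=Q_0$ for $i<0$ and $E_i=\emptyset$ for $i>N$, so that $\{f>i\}=E_i$ for every integer $i$. We claim that
\begin{equation}\label{chainnorm}
\|f\|_{BMO^\C}\le1+2\sigma_N.
\end{equation}
Fix $R$ with $\C(R)>0$, and let $l$ be the largest integer with $d_R(E_l)\ge1/2$. Both $d_R(E_l)$ and $d_R(E_{l+1}^c)$ exceed $\lambda$. The definition of $\omega$, applied to subchains, then gives
\[
d_R(E_{l+1+i})\le\omega(i),\qquad d_R(E_{l-i}^c)\le\omega(i)\qquad(1\le i\le N).
\]
The set $\{|f-(l+1)|>i\}$ equals $E_{l+1+i}\cup E_{l-i}^c$, and is empty for $i>N$. Summing over $i\ge0$ proves \eqref{chainnorm}.

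We have $f=N+1$ on $E_N$ and $f=0$ on $E_0^c$. So one of these two sets lies in $\{|f-c_R|>N/2\}$, and \eqref{JN} yields
\[
\omega(N)\le A\exp\Big(-\frac{aN}{2+4\sigma_N}\Big).
\]
It follows by induction that $\omega(N)\le\min\{\lambda,Ae^{-aN/8}\}$ for all $N$. Indeed, if this holds for all smaller indices, then \eqref{choice} gives $\sigma_N\le1+\lambda\le3/2$.

Choose $\varepsilon\in(0,1)$ with $\lambda^{1-\varepsilon}A^\varepsilon\le1$. Then $\omega(N)\le\tau^N$ with $\tau=e^{-a\varepsilon/8}$. Finally, if $\C(R)>0$ and $d_R(E_0)\le1/2$, then $d_R(E_0^c)>\omega(N)$, and so $d_R(E_N)\le\omega(N)\le\tau^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume Theorem \ref{A}(ii) with $\lambda<1/2$, and suppose that $R\not\subset H^N_\lambda E$. Then $d_R(E)\le d_R(H_\lambda^{N-1}E)\le\lambda$. For $N\ge2$ the sets $H_\lambda^{N-1}E\supset\dots\supset H_\lambda E\supset E$ form a $\lambda$-chain, so $d_R(E)\le\tau^{N-1}$. In all cases $d_R(E)\le\max\{\lambda,\tau\}^{N/2}$, which proves \eqref{G}.

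Conversely, assume \eqref{G} and \eqref{W}, and let $\lambda'=\min\{\lambda,1/3\}/W$. Take a $\lambda'$-chain $E_0\supset\dots\supset E_N$ and a cube $R$ with $\C(R)>0$ and $d_R(E_0)\le1/2$. Put $F_i=H_{1/2}(E_i\cap R)$. Call a cube $P\subset R$ \emph{$i$-light} if $d_{P'}(E_i\cap R)\le1/2$ for every $P'\in\D$ containing $P$. The cube $R$ is $i$-light for every $i$, and hence $F_i\subset R$.

Let $i<N$ and let $P$ be $i$-light with $\C(P)>0$. Then $d_P(E_i^c)\ge1/2$, so $d_P(E_{i+1})\le\lambda'$. Also $F_{i+1}\cap P\subset H_{1/2}(E_{i+1}\cap P)$, since no cube containing $P$ contributes to $F_{i+1}$. By \eqref{W},
\begin{equation}\label{light}
d_P(F_{i+1})\le\min\{\lambda,1/3\}.
\end{equation}
In particular this holds for $P=R$. So a cube with $d_P(F_{i+1})>\lambda$ is contained in $R$ and is not $i$-light, and therefore lies in $F_i$. This shows that $H_\lambda F_{i+1}\subset F_i$, whence $H_\lambda^{N-1}(E_N\cap R)\subset F_1$.

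By \eqref{light}, $R\not\subset F_1$. Thus \eqref{G} gives $d_R(E_N)\le\tau^{N-1}$ for $N\ge2$, while $d_R(E_1)\le\lambda'$. This is Theorem \ref{A}(ii) with constants $\lambda'$ and $\max\{\lambda',\tau\}^{1/2}$.
\end{proof}

\section{The Packing Assumption and Doubling}\label{sec:packing}

The next lemma takes the place of the Calder\'on-Zygmund decomposition.

\begin{lemma}\label{onestep}
Assume \eqref{D}. Let $\lambda<1/2$, let $F\supset E$ be a $\lambda$-chain of length one, and let $d_R(F)\le1/2$. Then
\[
\C(E\cap R)\le2D\lambda\,\cont(F\cap R).
\]
\end{lemma}

\begin{proof}
We may assume $\C(R)>0$. Call a cube $P\subset R$ \emph{full} if $d_P(F^c)\le\lambda$. The cube $R$ is not full. A cube $P$ which is not full satisfies $\C(E\cap P)\le\lambda\C(P)$. A maximal full cube $P$ has a parent which is not full, so \eqref{D} gives $\C(E\cap P)\le D\lambda\C(P)$.

Let $\{P_i\}$ be a cover of $F\cap R$ by disjoint dyadic subcubes of $R$. If a maximal full cube $P$ contains some $P_i$, then the $P_i$ inside $P$ cover $F\cap P$. Hence
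\[
\C(P)\le2\,\C(F\cap P)\le2\sum_{P_i\subset P}\C(P_i).
\]
These cubes $P$, together with the $P_i$ which lie in no full cube, cover $E\cap R$. Summing the above bounds gives $\C(E\cap R)\le2D\lambda\sum_i\C(P_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assume Theorem \ref{A}(ii) with $\lambda<1/2$. If $\C(R)\le\lambda\C(\widehat R)$, then the constant sequence $E_i=R$ is a $\lambda$-chain of any length. Hence $\C(R)\le\tau^N\C(\widehat R)$ for all $N$, and $\C(R)=0$. This proves \eqref{D} with $D=1/\lambda$.

Now assume \eqref{P} and \eqref{D}, and let $\lambda=1/(4KD)$. For a $\lambda$-chain with $d_R(E_0)\le1/2$, Lemma \ref{onestep} gives $\C(E_{i+1}\cap R)\le\frac12\C(E_i\cap R)$. So Theorem \ref{A}(ii) holds with $\tau=1/2$. The stated bound is \eqref{stromberg} applied to $\lambda f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dthm}]
Write $\C=\C_{w,p}$. By Theorems \ref{A} and \ref{C}, it remains to deduce \eqref{P} from Theorem \ref{A}(iii). Fix $m$, and let $K_m$ be the least constant such that $\cont\le K_m\C$ on $\mathcal E_m$. Clearly $K_m\le2^{mn}$. We shall bound $K_m$ independently of $m$, and may assume that $K_m>2^{p+2}$.

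Choose $E\in\mathcal E_m$ with $\cont(E)=K_m\C(E)>0$, and an admissible sequence $g$ for $E$ with $\sum_Rw_Rg_R^p\le2\C(E)$. Put
\[
\mu(R)=\sum_{P\subset R}w_Pg_P^p,\qquad\theta=4/K_m<2^{-p}.
\]
Call $R$ \emph{heavy} if it has generation at most $m$ and $\mu(R)>\theta\C(R)$. Let $G$ be the union of the heavy cubes. Summing over the maximal ones,
\[
\cont(G)\le2\C(E)/\theta=\tfrac12\cont(E).
\]
Let $v=\sum g_R\chi_R$, where the sum runs over the cubes of generation at most $m$ which lie in no heavy cube. The sets $E'=\{v>1/2\}$ and $F=\{v>1/4\}$ belong to $\mathcal E_m$, and
\begin{equation}\label{Fbound}
\C(F)\le2\cdot4^p\,\C(E).
\end{equation}

Let $R\subset E$ be a cube of generation $m$ contained in neither $G$ nor $E'$. Then $\sum_{P\subsetneq R}g_P\chi_P\ge1/2$ on $R$. So $\C(R)\le2^p\mu(R)\le2^p\theta\C(R)$, which forces $\C(R)=0$. Consequently
\begin{equation}\label{Eprime}
\cont(E')\ge\cont(E)-\cont(G)\ge\tfrac12K_m\C(E).
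\end{equation}

For $R\in\D$, let $b_R$ be the sum of the coefficients of $v$ over the cubes strictly containing $R$. If $R$ lies in a heavy cube or has generation greater than $m$, then $v=b_R$ on $R$. Otherwise the definition of $\C$ gives, for $s>0$,
\[
\C(R\cap\{|v-b_R|>s\})\le s^{-p}\mu(R)\le\theta s^{-p}\C(R).
\]
Thus Theorem \ref{A}(iii) applies to $v/s$ with $s=(\theta/\lambda)^{1/p}$. For every $R\in\D$ we obtain
\[
d_R(\{|v-b_R|>1/4\})\le\varepsilon:=A'\exp\Big(-\frac{a'}4\Big(\frac{\lambda K_m}4\Big)^{1/p}\Big).
\]

Let $R_i$ be the maximal saturated cubes of $F$. We have $b_{R_i}\le1/4$, since otherwise $\widehat R_i$ would lie in $F$ and be saturated. So $\C(E'\cap R_i)\le\varepsilon\C(R_i)$. As $E'\cap R_i\in\mathcal E_m$, Lemma \ref{saturated}(i) gives
\[
\cont(E')\le K_m\sum_i\C(E'\cap R_i)\le K_m\varepsilon\,\cont(F)\le K_m^2\varepsilon\,\C(F).
\]
With \eqref{Fbound} and \eqref{Eprime}, this yields $1\le4^{p+1}K_m\varepsilon$. The right side tends to zero as $K_m\to\infty$. Hence $K_m\le K_*$ for a constant $K_*=K_*(p,\lambda,a',A')$.

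Finally, let $g$ be admissible for an arbitrary set $E$. Let $U_m$ be the set where the sum of $g_R\chi_R$ over generations at most $m$ exceeds $1/2$. Then $E\subset\bigcup_mU_m$ and $\C(U_m)\le2^p\sum_Rw_Rg_R^p$. Lemma \ref{saturated}(ii) gives \eqref{P} with $K=2^pK_*$.
\end{proof}

\section{Failure of the John-Nirenberg Inequality for Radial Kernels}\label{sec:kernels}

In this section $\C=\operatorname{cap}_{k,p}$. If $k\in L^{p'}(\rn)$, H\"older's inequality shows that every nonempty set has capacity at least $\|k\|_{p'}^{-p}$. Then $\|f\|_{BMO^\C}\le1$ implies $|f-c_R|\le\|k\|_{p'}^p\C(Q_0)$ everywhere on $R$, and \eqref{JN} is trivial.

From now on we assume that $k\notin L^{p'}(\rn)$. After a translation and a dilation, $Q_0=[0,1)^n$. The constants $c,C>0$ depend only on $n$, $p$, and $k$.

The counterexample is a truncated potential of a Cantor set of critical size. Cantor sets are the classical means of separating capacity from content \cite[Section 5.3]{AH}. The oscillation estimate follows Adams' proof that Riesz potentials of critical Morrey functions lie in $BMO$ \cite{Adams}. Dyadic models for general radial kernels appear in \cite{COV}; we prove what we need directly.

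Put $\beta_j=2^{-jn}\kappa(2^{-j-1})$ for $j\ge0$. Then $B:=\sum_j\beta_j\in(0,\infty)$. Let $\mathbb E_j$ be the operator of averaging over the standard dyadic cubes of side $2^{-j}$. Fix a smooth $\phi$ with $\chi_{B(0,\sqrt n)}\le\phi\le\chi_{B(0,2\sqrt n)}$, let $\phi_j=2^{jn}\phi(2^j\cdot)$, and define
\[
T\psi=\sum_{j\ge0}\beta_j\,\mathbb E_j\psi,\qquad S\psi=\sum_{j\ge0}\beta_j\,\phi_j*\psi.
\]
Let $M$ be the uncentered Hardy-Littlewood maximal operator.

\begin{lemma}\label{model}
For $0\le\psi\in L^p(\rn)$ we have
\[
T\psi\le S\psi\le C\,k*(M\psi),\qquad k*\psi\le C\,T(M\psi)+C\|\psi\|_p.
\]
In particular,
\begin{equation}\label{weak}
\C(\{S\psi\ge s\})\le Cs^{-p}\|\psi\|_p^p\quad\text{for }s>0.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is clear. If $2^{-j-2}<|x-y|\le2^{-j-1}$, then $\phi_j*\psi(x)\le CM\psi(y)$ and $\beta_j\le2^{-jn}k(x-y)$. Averaging over this annulus and summing in $j$ gives the second inequality.

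For the third, note that $k\le\sum_j\beta_j2^{jn}\chi_{B(0,2^{-j})}$ on the punctured unit ball, and that
\[
2^{jn}\int_{B(x,2^{-j})}\psi\le C\,\mathbb E_j(M\psi)(x).
\]
The part of $k$ outside the unit ball contributes at most $C\|\psi\|_p$, by H\"older's inequality. Finally, \eqref{weak} follows from the $L^p$ bound for $M$.
\end{proof}

A \emph{Cantor sequence} is a sequence $Q_0=E_0\supset E_1\supset\cdots$ in which $E_j$ consists of $N_j\ge1$ cubes of generation $j$, each containing the same number of cubes of $E_{j+1}$. For such a sequence put
\[
\nu_j=\frac{\chi_{E_j}}{|E_j|},\qquad h_m=T\nu_m=\sum_j\beta_j\nu_{\min(j,m)},\qquad\gamma_m=\|h_m\|_{p'}^{-p},\qquad\psi_m=(\gamma_mh_m)^{p'-1}.
\]

\begin{lemma}\label{cantor}
For every Cantor sequence and every $m\ge0$ the following hold.
\begin{itemize}
\item[(i)] $T\psi_m=1$ on $E_m$ and $\|\psi_m\|_p^p=\gamma_m$. If $\psi\ge0$ and $T\psi\ge1$ on $E_m$, then $\|\psi\|_p^p\ge\gamma_m$.
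\item[(ii)] $c\gamma_m\le\C(E_m)\le C\gamma_m$ and $\gamma_{m+1}\ge2^{-np}\gamma_m$.
\item[(iii)] $\int_P\psi_m^p\le\gamma_m/N_j$ for every dyadic cube $P$ of side $2^{-j}$, $j\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\psi_m$ is a linear combination of $\nu_0,\dots,\nu_m$, and $\mathbb E_j\nu_i=\nu_{\min(i,j)}$. So $T\psi_m$ is constant on $E_m$. Since $T$ is symmetric, the constant is
\[
\int\nu_m\,T\psi_m=\int h_m\psi_m=1.
\]
The value of $\|\psi_m\|_p$ is immediate. If $T\psi\ge1$ on $E_m$, then $1\le\int h_m\psi\le\|h_m\|_{p'}\|\psi\|_p$. This proves (i).

The upper bound in (ii) follows from (i) and \eqref{weak}. If $k*\psi\ge1$ on $E_m$, then integration against $\nu_m$ and Lemma \ref{model} give $1\le C\|\psi\|_p(\|h_m\|_{p'}+1)$. As $\|h_m\|_{p'}\ge\|h_m\|_1=B$, the lower bound follows. Also $\nu_{m+1}\le2^n\nu_m$, so $h_{m+1}\le2^nh_m$.

For (iii), observe that $\psi_m^p$ is a nonnegative combination of $\nu_0,\dots,\nu_m$ whose coefficients sum to $\gamma_m$. Moreover $\int_P\nu_i\le1/N_j$ for every $i$.
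\end{proof}

Let $\varphi_j$ be the capacity of a cube of side $2^{-j}$. By translation invariance and subadditivity, $\varphi_{j+1}\le\varphi_j\le2^n\varphi_{j+1}$.

\begin{lemma}\label{cubes}
We have $\varphi_j\to0$ and $2^{jn}\varphi_j\to\infty$. Moreover $\beta_j^p\,2^{jn}\varphi_j\le C$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{cantor} to a sequence with all $N_j=1$, so that $\varphi_j$ is comparable to $\|h_j\|_{p'}^{-p}$. For $i\le j$ we have $h_j\ge\kappa(2^{-i-1})$ on $E_i$. Hence
\[
\|h_j\|_{p'}^{p'}\ge c\int_{2^{-j}<|x|<1}k^{p'}\to\infty.
\]
Next, $\|\nu_i\|_{p'}=2^{in/p}$, so
\[
\beta_j\le2^{-jn/p}\|h_j\|_{p'}\le\sum_i\beta_i2^{-(j-i)_+n/p}.
\]
The right side tends to zero by dominated convergence. This gives the other two claims.
\end{proof}

Given $J\geq1$, choose a Cantor sequence with
\begin{equation}\label{critical}
N_j=2^{jn}\quad(j\le J),\qquad N_j=2^{Jn+\lceil\log_2(\varphi_J/\varphi_j)\rceil}\quad(j\ge J).
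\end{equation}
This is possible because each ratio $N_{j+1}/N_j$ belongs to $\{1,2,4,\dots,2^n\}$. With $\Lambda=2^{Jn}\varphi_J$ we have
\begin{equation}\label{Lambda}
\Lambda\le N_j\varphi_j\le2\Lambda\quad\text{for }j\ge J.
\end{equation}
The next lemma is a version of the classical fact that sets of finite critical Hausdorff measure have capacity zero.

\begin{lemma}\label{null}
For the sequence \eqref{critical}, $\inf_m\gamma_m=0$.
\end{lemma}

\begin{proof}
For a cube $P$ of generation $j$, let $\psi_P$ be the function $\psi_j$ of a Cantor sequence of single cubes passing through $P$. Then $T\psi_P=1$ on $P$ and $\|\psi_P\|_p^p\le C\varphi_j$. Outside the ancestor of $P$ of generation $i\le j$, the formula for $h_j$ shows that $\psi_P\le C_i\varphi_j^{p'-1}$, with $C_i$ independent of $j$ and $P$.

For $j\ge J$, let $\Psi_j$ be the maximum of the $\psi_P$ over the $N_j$ cubes of $E_j$. Then $T\Psi_j\ge1$ on $E_j$, and $\|\Psi_j\|_p^p\le C\Lambda$ by \eqref{Lambda}. Also $\Psi_j\to0$ pointwise outside $\bigcap_iE_i$. This set has measure zero, because $|E_i|\le2\Lambda/(2^{in}\varphi_i)\to0$.

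Since $p>1$, it follows that $\Psi_j\to0$ weakly in $L^p$. By Mazur's lemma, for suitable $m$ there are convex combinations $\Psi$ of $\Psi_J,\dots,\Psi_m$ with arbitrarily small norm. Each satisfies $T\Psi\ge1$ on $E_m$, so $\gamma_m\le\|\Psi\|_p^p$ by Lemma \ref{cantor}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Let $\delta>0$ be small. By Lemma \ref{cubes}, and since $\beta_i\to0$, we can choose $J$ with
\begin{equation}\label{J}
\Lambda\ge\delta^{1-p},\qquad\sum_{i<J}2^{i-J}\beta_i\le\delta.
\end{equation}
Take the sequence \eqref{critical}, and let $m$ be the first index with $\gamma_m\le\delta$. It exists by Lemma \ref{null}, and $m\ge1$ because $\gamma_0=B^{-p}>\delta$. Put
\[
\psi=\psi_m,\qquad u=S\psi,\qquad v=\min\{1,(2u-1)_+\}.
\]
Since $\psi$ is bounded with compact support, $v\in C_c(\rn)$. By Lemmas \ref{model} and \ref{cantor},
\begin{equation}\label{levels}
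v=1\text{ on }E_m,\qquad\C(E_m)\ge c\delta,\qquad\C(\{v>0\})\le C\delta.
\end{equation}

We claim that $\|v\|_*\le C\delta$. If a cube $P$ has side greater than one, then $\int_Pv\dc\le C\delta\le C\delta\,\C(P)$ by \eqref{levels}. So let $P$ be any cube with side in $(2^{-j-1},2^{-j}]$, $j\ge0$. Then $\C(P)\ge2^{-n}\varphi_j$. Write $u=u_1+u_2$, where $u_1=\sum_{i<j}\beta_i\phi_i*\psi$.

On $P$, the function $u_2$ depends only on the values of $\psi$ within distance $2\sqrt n\,2^{-j}$ of $P$. Thus \eqref{weak} and Lemma \ref{cantor}(iii) give
\begin{equation}\label{local}
\C(P\cap\{u_2>s\})\le Cs^{-p}\delta/N_j.
\end{equation}
Put $\eta_i=(2^{in}\delta/N_i)^{1/p}$. By H\"older's inequality and Lemma \ref{cantor}(iii),
\[
\phi_i*\psi\le C\eta_i,\qquad|\nabla(\phi_i*\psi)|\le C2^i\eta_i.
\]
For $i\le J$ we have $\eta_i=\delta^{1/p}$. For $i\ge J$, Lemma \ref{cubes}, \eqref{Lambda}, and \eqref{J} give
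\[
\beta_i\eta_i\le C(\delta/\Lambda)^{1/p}\le C\delta.
\]

Suppose first that $j\le J$. Then $u_1\le CB\delta^{1/p}\le1/4$, so $v$ vanishes where $u_2\le1/4$. By \eqref{local} and the inequality $\varphi_0\le2^{jn}\varphi_j$,
\[
\int_Pv\dc\le C\delta2^{-jn}\le C\delta\,\C(P).
\]

Suppose next that $j>J$, and fix $x_0\in P$. On $P$ we have, using \eqref{J},
\[
|u_1-u_1(x_0)|\le C\sum_{i<j}2^{i-j}\beta_i\eta_i\le C\delta.
\]
By \eqref{Lambda} and \eqref{J}, the right side of \eqref{local} is at most $C(\delta/s)^p\C(P)$. Since $p>1$,
\[
\int_P|u-u_1(x_0)|\dc\le C\delta\,\C(P)+\C(P)\int_0^\infty\min\{1,C(\delta/s)^p\}\,{\rm d}s\le C\delta\,\C(P).
\]
As $v$ is a $2$-Lipschitz function of $u$, the claim follows. Say $\|v\|_*\le C_1\delta$.

For large $t$, take $\delta=1/(3C_1t)$ and $f_t=3tv$. Then $\|f_t\|_*\le1$. We have $f_t=3t$ on a subset of $Q_0$ of capacity at least $c/t$. We also have $f_t=0$ on a subset of $Q_0$ of capacity at least $\varphi_0-C/t\ge\varphi_0/2$. For each $b$, one of these two sets lies in $\{|f_t-b|>t\}$. This proves (i), and in particular \eqref{JN} fails.

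For (ii), choose large numbers $t_i\ge8^i$, $i\ge1$, with $\Phi(4^{-i}t_i)\ge it_i$. The open sets $O_l=\bigcup_{i\ge l}\{f_{t_i}>0\}$ satisfy $\C(O_l)\le C8^{-l}$. Let $f=\sum_i4^{-i}f_{t_i}$ outside the null set $Z=\bigcap_lO_l$, and $f=0$ on $Z$. Outside $O_l$ the sum has fewer than $l$ terms, so $f$ is quasicontinuous.

Given a cube $P$, choose $c_i$ with $\int_P|f_{t_i}-c_i|\dc\le\C(P)$. These numbers are bounded, because $\int f_{t_i}\dc\le C$. With $\bar c=\sum_i4^{-i}c_i$,
\[
\{|f-\bar c|>s\}\subset Z\cup\bigcup_i\{|f_{t_i}-c_i|>2^is\}.
\]
Integrating in $s$ gives $\|f\|_*\le\sum_i2^{-i}=1$. Finally, for fixed $b$ and large $i$, we have $|f-b|\ge4^{-i}t_i$ on a subset of $Q_0$ of capacity at least $c/t_i$. Hence $\int_{Q_0}\Phi(|f-b|)\dc\ge c\,i$ for all large $i$.
\end{proof}

\section{Sharpness of the Criteria}\label{sec:sharp}

In this section $Q_0=[0,1)$, and $|\cdot|$ is Lebesgue outer measure. We first show that an exponential rate cannot be recovered from a slower one.

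\begin{proposition}
There is an outer measure which fails \eqref{JN}, although $d_R(\{|f-c_R|>t\})\le Ce^{-c\sqrt t}$ whenever $\|f\|_{BMO^\C}\le1$, $R\in\D$, and $t>0$.
\end{proposition}

\begin{proof}
Let $\Psi(s)=\exp\big(\frac12-\frac12\sqrt{1+\log(1/s)}\big)$ for $0<s\le1$, and $\Psi(0)=0$. Then $\Psi$ increases, $s^{-1/2}\Psi(s)$ decreases, and $\Psi(1)=1$. Define
\[
\C(E)=\inf\Big\{\sum_i|R_i|^{1/2}\,\Psi\big(|A_i|/|R_i|\big):\ E=\bigcup_iA_i,\ A_i\subset R_i\in\D\Big\}.
\]
This is an outer measure with $\C(E)\ge|E|^{1/2}$ and $\C(R)=|R|^{1/2}$. So, with $s=|E\cap R|/|R|$,
\[
s^{1/2}\le d_R(E)\le\Psi(s).
\]
Let $\|f\|_{BMO^\C}\le1$. By the lower bound, a fixed multiple of $f$ satisfies the hypothesis of Theorem \ref{A}(iii) for Lebesgue outer measure, to which Theorem \ref{C} applies. The upper bound then gives the asserted decay.

Let $F_i$ be the set of points whose binary digits in places $2N+1,\dots,2N+i$ vanish, and let $f=\sum_{i=1}^N\chi_{F_i}$. For every $R$ we have $|R\cap\{f-\min_Rf>j\}|\le2^{-j}|R|$ for all integers $j\geq0$. So $\|f\|_{BMO^\C}\le\sum_{j\ge0}\Psi(2^{-j})$, uniformly in $N$.

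Let $A\subset F_N\cap R$. If $R$ has generation at most $2N$, then $|A|\le2^{-N}|R|$. Otherwise $|R|^{-1/2}\ge2^N$. Since $\Psi(s)/s$ decreases, in both cases
\[
|R|^{1/2}\Psi(|A|/|R|)\ge2^N\Psi(2^{-N})|A|.
\]
Hence $\C(\{f=N\})\ge\Psi(2^{-N})$, while $\C(\{f=0\})\ge2^{-1/2}$. As $\Psi(2^{-N})$ does not decay exponentially, \eqref{JN} fails.
\end{proof}

The second example shows that halos cannot replace chains in Theorem \ref{A}.

\begin{proposition}
There is an outer measure which satisfies \eqref{G} but not \eqref{JN}.
\end{proposition}

\begin{proof}
Partition $[0,1)$ into sets $X_0,X_1,\dots$ of full outer measure, for instance Bernstein sets. Give each $P\in\D$ a label $\sigma(P)\in\{0,1,\dots\}$ depending only on its generation. Choose the labels to change by at most one from each generation to the next, and to take every value infinitely often. Let $\rho(t)=(1+|t|/10)^{-2}$ and
\[
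\C(E)=\sup_{P\in\D,\ i\ge0}\rho(i-\sigma(P))\,|P|^{-1/2}\,|E\cap X_i\cap P|.
\]
From parent to child, $\rho(i-\sigma(P))$ changes by a factor less than $\sqrt2$. Hence, for $E\subset R$, the supremum may be restricted to $P\subset R$. It also follows that $\C(R)=|R|^{1/2}$ and $d_R(X_i)=\rho(i-\sigma(R))$.

Let $f=i$ on $X_i$. Then $d_R(\{|f-\sigma(R)|>t\})\le\rho(t)$, so $\|f\|_{BMO^\C}\le10$. But $\C(\{f=i\})$ decays only like $i^{-2}$, so \eqref{JN} fails.

We verify \eqref{G} with $\lambda=1/4$ and $\tau=2^{-1/2}$. Given $E$, let $U\subset H_\lambda E$ be the union of the intervals with $d_P(E)>1/4$. By the Lebesgue density theorem along the generations with label $i$, the set $U$ contains almost all of $E\cap X_i$. Therefore
\[
d_R(E)\le\sup_i\Big(\frac{|E\cap X_i\cap R|}{|R|}\Big)^{1/2}\le\Big(\frac{|U\cap R|}{|R|}\Big)^{1/2}.
\]

For measurable $V$ we have $d_P(V)\ge|V\cap P|/|P|$. So $H_\lambda V$ contains the halo $\widetilde HV$ formed with Lebesgue measure at the same height. If $|V\cap R|\le|R|/4$, the maximal subintervals of $R$ in which $V$ has Lebesgue density above $1/4$ cover almost all of $V\cap R$, and have density at most $1/2$. Thus $|\widetilde HV\cap R|\ge2|V\cap R|$.

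If $N\ge2$ and $R\not\subset H_\lambda^NE$, then $|\widetilde H^{N-2}U\cap R|\le|R|/4$. Hence $|U\cap R|\le2^{-N}|R|$, and $d_R(E)\le2^{-N/2}$. The case $N=1$ is trivial.
\end{proof}

The last example is not outer regular. We do not know whether \eqref{W} can be omitted from Theorem \ref{B} for outer regular $\C$.

\end{document}
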